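\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of the Edgeworth expansion for network moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

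\begin{abstract}
Zhang and Xia \cite{ZX} approximated the distribution of a studentized network
moment by a one-term Edgeworth expansion, assuming either Cram\'er's condition or
mild sparsity. We give a short proof of their theorem. One count of overlapping
node sets supplies all moment bounds, and one inequality for functions of low
degree controls the characteristic function at all frequencies. The proof needs
neither sharp tail bounds for remainder terms nor a normal approximation of the
edge noise. It yields a smaller error bound, and it also covers the empirical
expansion and the sparse regime.

The sparsity hypothesis $\rho_n=O(1/\log n)$ of the original theorem must be read
with a small implied constant. We show that the stated rate is false for a large
constant, and we prove the rate that holds in its place.
\end{abstract}

\section{Introduction}

\subsection{Overview}

A \emph{network moment} records how often a fixed small graph $R$, the
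\emph{motif}, appears in a network. Under the graphon model, the sample moment is
asymptotically normal \cite{BCL}, and inference uses its studentized form
$\hat T_n$. Zhang and Xia \cite{ZX} refined the normal limit to an Edgeworth
expansion $G_n$. They discovered that the randomness of the edges smooths the law
of $\hat T_n$, so that sparsity can take the place of Cram\'er's condition.

Their analysis splits $\hat T_n$ into a noiseless U-statistic part, an edge noise
term and a remainder. It needs a conditional Berry--Esseen bound for the noise,
tail bounds with explicit logarithms for several remainders, and an expansion for
the sum of the first two parts, which are dependent. This paper addresses the
following question:
\begin{center}
\emph{Can the expansion be proved from moment bounds of fixed order and one
Fourier estimate?}
\end{center}
It can, with the help of three textbook inequalities. To state the result, let
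$R$ have $r$ nodes and $s$ edges, and let $\rho_n$ be the sparsity parameter.

\begin{defn}\label{def:eps}
Fix $\alpha\ge1$ such that every subgraph of $R$ on $v\ge1$ nodes has at most
$\alpha(v-1)$ edges. One may take $\alpha=1$ for acyclic $R$ and $\alpha=r/2$ for
cyclic $R$. Put
\[
\eps:=\frac1{n\rho_n^{\alpha}},\qquad \eps_*:=\eps+\frac{\log^{1/2}n}{n}.
\]
\end{defn}

With these two choices of $\alpha$, the error bound in \cite{ZX} is
$\M=\eps\log^{1/2}n+n^{-1}\log^{3/2}n$. The lower bound on $\rho_n$ in their main
theorem (Theorem 3.1 there) says that $\eps=o(n^{-1/2})$.

\begin{thm}[Summary of main results]\label{thm:summary}
In the notation of Section \ref{sec:setup}, assume that:
\begin{enumerate}
\item $\xi_1\ge c_0\rho_n^s$ for a constant $c_0>0$;
\item $\eps\to0$;
\item either $\rho_n\le c_*/\log n$, where $c_*=c_*(r,\alpha,c_0)>0$, or
Cram\'er's condition \eqref{eq:cramer} holds.
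\end{enumerate}
Then
\[
\|F_{\hat T_n}-G_n\|_\infty=O(\eps_*)=o(\M).
\]
With probability $1-O(n^{-1})$, the empirical expansion $\hat G_n$ obeys the same
bound.
\end{thm}

In \cite{ZX}, the first alternative of condition 3 is printed as
$\rho_n=O(1/\log n)$. If the implied constant is allowed to be arbitrary, that
statement is false: Proposition \ref{prop:K} gives a counterexample with two
blocks. The restriction on the constant therefore cannot be removed by any proof.

\subsection{Our contributions}

The main contribution is the proof, which is shortened by two choices. First, we
decompose $\hat T_n$ by \emph{nodes}, keeping latent positions and edge noise
together. The statistic then behaves like an ordinary U-statistic with sample
size $1/\eps$, and one counting lemma bounds every term. Second, we keep the
remainder inside the characteristic function. It has bounded degree and depends
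weakly on each node, and these two properties make sharp tail estimates
unnecessary.

As by-products, we save logarithmic factors, treat the dense and sparse regimes
together, and describe what happens when $\rho_n=K/\log n$ with $K$ large.

\subsection{Paper organization}

Section \ref{sec:setup} gives the model and reviews the earlier work that we draw
on. Section \ref{sec:main} explains the argument and states three lemmas and the
theorems. Section \ref{sec:discussion} is a brief discussion. Every proof is
given in full in the Supplemental Material that follows it.

\subsection{Notation}

We write $\rho=\rho_n$, $[n]=\{1,\dots,n\}$, $\|Z\|_p=(\E|Z|^p)^{1/p}$, and $F_Z$
for the distribution function of $Z$. The standard normal distribution function
and density are $\Phi$ and $\varphi$. Positive constants $C,c$, and those implied
by $O(\cdot)$, may change from line to line. They depend only on $r,\alpha,c_0$,
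on the constants in \eqref{eq:cramer} when it is assumed, and on any parameter
shown as a subscript. Throughout, $r\ge2$ and $n\ge2r$. We often use
$n^{-1}\le(n\rho)^{-1}\le\eps$.

\section{Problem set up and literature review}\label{sec:setup}

\subsection{The graphon model}

Let $X_i$ ($i\in[n]$) and $\zeta_{ij}=\zeta_{ji}$ ($i<j$) be independent and
uniform on $[0,1]$. We call them the \emph{inputs}, and write
$X=(X_1,\dots,X_n)$. Given a symmetric measurable $f:[0,1]^2\to[0,1]$ and
$0<\rho\le1$, set
\[
W_{ij}:=\rho f(X_i,X_j),\qquad A_{ij}:=\mathbf 1\{\zeta_{ij}\le W_{ij}\}.
\]
The inputs \emph{inside} $I\subseteq[n]$ are the $X_i$ and $\zeta_{ij}$ with
$i,j\in I$. Let $\E_i$ integrate out node $i$, that is, $X_i$ and all
$\zeta_{ij}$ with $j\ne i$. These operators are commuting conditional
expectations. Write $\E_B:=\prod_{i\in B}\E_i$.

\subsection{Network moments and their expansions}

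For an $r$-set $S$, let $h(A_S)$ be the indicator that the network on $S$
contains a copy of $R$. Let $\hat U_n$, $\hat U_{(i)}$ and $\hat U_{(ij)}$ be the
averages of $h(A_S)$ over all $S$, over $S\ni i$ and over $S\ni i,j$. With
$\mu_n:=\E\hat U_n$, define
\[
\hat g_1(i):=\hat U_{(i)}-\hat U_n,\qquad
\hat\xi_1^2:=\avg_i\hat g_1(i)^2,\qquad
\hat S_n^2:=\frac{r^2\hat\xi_1^2}{n},\qquad
\hat T_n:=\frac{\hat U_n-\mu_n}{\hat S_n}.
\]
A ratio with zero denominator may be given any value. On the population side, put
\begin{align*}
g_1(X_1)&:=\E[h(A_{[r]})\mid X_1]-\mu_n,\qquad \xi_1^2:=\var\, g_1(X_1),\\
g_2(X_1,X_2)&:=\E[h(A_{[r]})\mid X_1,X_2]-g_1(X_1)-g_1(X_2)-\mu_n.
\end{align*}
As in \cite{ZX}, we always assume non-degeneracy:
\begin{equation}\label{eq:nondeg}
\xi_1\ge c_0\rho^s.
\end{equation}
Since $\E[h(A_S)\mid X]\le r!\rho^s$, the quantities
\[
\gamma_i:=\frac{g_1(X_i)}{\xi_1},\qquad a:=\E\gamma_1^3,\qquad
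b:=\frac{r-1}{\xi_1}\,\E[\gamma_1\gamma_2g_2(X_1,X_2)]
\]
are bounded by $C$. The Edgeworth expansion of \cite{ZX} is
\begin{equation}\label{eq:G}
G_n(x):=\Phi(x)+\frac{\varphi(x)}{\sqrt n}
\Big\{\frac{2x^2+1}{6}\,a+\frac{x^2+1}{2}\,b\Big\}.
\end{equation}
Let $\hat g_2(i,j):=\hat U_{(ij)}-\hat U_n-\hat g_1(i)-\hat g_1(j)$. The
empirical expansion $\hat G_n$ replaces $a$ and $b$ by
\[
\hat a:=\hat\xi_1^{-3}\avg_i\hat g_1(i)^3,\qquad
\hat b:=(r-1)\hat\xi_1^{-3}\avg_{i\ne j}\hat g_1(i)\hat g_1(j)\hat g_2(i,j).
\]

Let $\chi(u):=\E e^{\ii u\gamma_1}$. Cram\'er's condition
$\limsup_{u\to\infty}|\chi(u)|<1$ says that, for some constants
$u_0,\kappa_0>0$,
\begin{equation}\label{eq:cramer}
|\chi(u)|\le1-\kappa_0\qquad\text{for all }|u|\ge u_0.
\end{equation}
If the law of $\gamma_1$ varies with $n$, we read the condition, like
\eqref{eq:nondeg}, with constants that do not depend on $n$.

\subsection{Earlier work}

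The theorem and the self-smoothing phenomenon are due to Zhang and Xia \cite{ZX}.
Formula \eqref{eq:G} was known for studentized noiseless U-statistics
\cite{Helmers,Maesono}, and smoothing of lattice data by artificial Gaussian
noise was studied in \cite{Lahiri}. Later network expansions concern multiplier
bootstraps \cite{LLS}, two-sample problems \cite{Shao} and signed networks
\cite{CWT,SZT}. These papers build on \cite{ZX}, and \cite{Shao,SZT} add
artificial noise to the statistic. We know of no earlier simplification of the
proof for $\hat T_n$ itself.

Our ingredients have clear precedents. The decomposition by nodes is Hoeffding's
\cite{Hoeffding}, in a coarse form of the version for random graphs in \cite{JN}.
Bounding moments by counting overlaps is classical \cite{Rucinski,BCL}. So is the
use of a block of observations whose size depends on the frequency
\cite{CJV,BGZ86,BGZ97}. The closest relative of Lemma \ref{lem:damp} is due to
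Berkowitz \cite{Berkowitz}; see also \cite{SS}. He Taylor expands the exponential
of a small polynomial in Bernoulli variables and bounds the terms one monomial at
a time. We use an $L^2$ bound instead, obtained by the usual noise operator
argument for low-degree projections (see \cite{ODonnell}). This bound loses no
power of $n$, so it also serves at low frequencies.

\subsection{Three standard inequalities}

These are the only outside results that we use.

\smallskip\noindent\emph{Esseen} \cite[Ch.~V, Theorem 2]{Petrov}. Let $F$ be a
distribution function. Let $G$ be real, differentiable and of bounded variation,
with $G(-\infty)=0$ and $G(\infty)=1$. If $\psi,\Psi$ are their
Fourier--Stieltjes transforms, then for all $T>0$,
\begin{equation}\label{eq:esseen}
\|F-G\|_\infty\le C\int_0^T\frac{|\psi(t)-\Psi(t)|}{t}\,dt+\frac{C\|G'\|_\infty}{T}.
\end{equation}

\noindent\emph{Burkholder} \cite{Burkholder}, combined with Minkowski's
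inequality. For martingale differences $d_k$ and $p\ge2$, we have
$\|\sum_kd_k\|_p^2\le C_p\sum_k\|d_k\|_p^2$.

\smallskip\noindent\emph{McDiarmid} \cite{McDiarmid}. Let $Z$ be a function of at
most $n$ independent variables that changes by at most $\beta$ when any one of
them changes. Then $\pr(|Z-\E Z|>x)\le2e^{-2x^2/(n\beta^2)}$.

\section{Edgeworth expansions for network moments}\label{sec:main}

\subsection{Outline and core ideas}

We first replace $\hat T_n$ by a polynomial $\tilde T=L+Q+\Delta$. Here $L$ is
linear, $Q$ is an explicit quadratic term of size $\eps^{1/2}$, and $\Delta$ has
size $\eps$. To bound $\E e^{\ii t\tilde T}$, we leave free some inputs attached
to a block $B$ of nodes and condition on the rest. If $B$ is small enough, then
$t\tilde T$ is a sum of independent terms plus a small perturbation of bounded
degree. Such a perturbation cannot undo the damping produced by the independent
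terms. Only the choice of free inputs changes with $t$, as Table \ref{tab:plan}
shows.

\begin{table}[ht]
\centering
\caption{The four uses of Lemma \ref{lem:damp}}\label{tab:plan}
\smallskip
\begin{tabular}{l|l|c}\hline
Frequency & Free inputs & Damping per node\\\hline
$t\le\eps^{-1/4}$ & all $X_i$ & $t^2/n$\\
$\eps^{-1/4}\le t\lesssim\sqrt n$ & $X_i$, $i\in B$ & $t^2/n$\\
$t\gtrsim\sqrt n$, using sparsity & $\zeta_{ij}$, $i\in B$, $j\notin B$ & $t^2/(n^2\rho)$\\
$t\gtrsim\sqrt n$, using \eqref{eq:cramer} & $(X_i,(\zeta_{ij})_{j\notin B})$, $i\in B$ & $1$\\\hline
\end{tabular}
\end{table}

The three lemmas below assume \eqref{eq:nondeg} and $\eps\le1$.

\subsection{Decomposition by nodes}

A random variable has \emph{degree} at most $d$ if it is a finite sum of bounded
functions, each depending on at most $d$ inputs. The next notation tracks degree,
size and the influence of a node together.

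\begin{defn}
Write $Z=\cO(\tau)$ if $Z$ has degree at most $C$ and, for every $p\ge2$,
\[
\|Z\|_p\le C_p\tau,\qquad \max_i\|Z-\E_iZ\|_p\le C_p\tau/\sqrt n.
\]
\end{defn}

We have $\cO(\tau)\cO(\tau')=\cO(\tau\tau')$. This follows from H\"older's
inequality and the identity
$(1-\E_i)(ZZ')=(1-\E_i)\{(Z-\E_iZ)Z'+(\E_iZ)(Z'-\E_iZ')\}$. Also, integrating out
the nodes of $B$ one at a time writes $Z-\E_BZ$ as a sum of reversed martingale
differences $\E_{i_1}\cdots\E_{i_{k-1}}(Z-\E_{i_k}Z)$. Burkholder's inequality
gives
\begin{equation}\label{eq:block}
\|Z-\E_BZ\|_p\le C_p|B|^{1/2}\max_i\|Z-\E_iZ\|_p.
\end{equation}
For $Z=\cO(\tau)$, this is at most $C_p\tau\sqrt{|B|/n}$.

Expanding $\prod_{i\in S}\{\E_i+(1-\E_i)\}$ gives
\begin{equation}\label{eq:hoeff}
h(A_S)=\sum_{I\subseteq S}h_I,\qquad
h_I:=\prod_{i\in I}(1-\E_i)\,\E_{S\setminus I}\,h(A_S).
\end{equation}
By symmetry, $h_I$ is the same for all $S\supseteq I$. In particular,
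$h_\emptyset=\mu_n$ and $h_{\{i\}}=g_1(X_i)$.

\begin{defn}
Let $1\le|I|\le r$. A function $w_I$ of the inputs inside $I$ is \emph{tame} if
\[
|w_I|\le Cn^{1-|I|}\sum_H\rho^{-|H|}A^H,\qquad A^H:=\prod_{ij\in H}A_{ij}.
\]
Here $H$ runs over the edge sets on $I$ that form a copy of a subgraph of $R$,
including $H=\emptyset$. The function is \emph{canonical} if $\E_iw_I=0$ for all
$i\in I$.

A list of sets $I_1,\dots,I_q$ is \emph{connected} if it can be ordered so that
each set after the first meets an earlier one. If its union has $v$ nodes, its
\emph{excess} is $\nu:=\sum_j(|I_j|-1)-(v-1)$.
\end{defn}

\begin{lem}[Counting]\label{lem:count}\leavevmode
\begin{itemize}
\item[(a)] For $1\le|I|\le r$, the function $n^{1-|I|}h_I/\xi_1$ is tame and
canonical.
\item[(b)] For tame functions on a connected list, we have $\nu\ge0$ and
\[
\E\big[\,|w_{I_1}\cdots w_{I_q}|\bigm|X\big]\le C_q\,n^{1-v}\eps^{\nu}.
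\]
\item[(c)] For tame canonical functions,
\[
\frac1{\sqrt n}\sum_{|I|=k}w_I=\cO(\eps^{(k-1)/2}),\qquad
\frac1n\sum_{|I|=k,\,|J|=k'}|I\cap J|\,w_Iw_J=\cO(\eps)\quad\text{if }k+k'\ge4.
\]
\end{itemize}
\end{lem}

\subsection{Studentization}

Given Lemma \ref{lem:count} and the product rule for $\cO$, expanding $\hat T_n$
is a matter of algebra.

\begin{lem}[Reduction to a polynomial]\label{lem:reduce}
There is $\tilde T=L+Q+\Delta$ with $\pr(|\hat T_n-\tilde T|>\eps)\le C\eps$,
where $\Delta=\cO(\eps)$,
\[
L=\frac1{\sqrt n}\sum_i\gamma_i=\cO(1),\qquad
Q=-\frac{a+2b}{2\sqrt n}+\frac1{n^{3/2}}\sum_{i<j}q_{ij}=\cO(\eps^{1/2}).
\]
The $q_{ij}$ are canonical, $\E[q_{12}\gamma_1\gamma_2]=-(a+b)$, and
\begin{equation}\label{eq:q}
q_{ij}=\bar q(X_i,X_j)+\rho^{-1}\theta(X_i,X_j)(A_{ij}-W_{ij})
\end{equation}
for symmetric functions $\bar q,\theta$ bounded by $C$. If $\rho\le1/2$, then
$\iint f\theta^2\ge c$.
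\end{lem}

\subsection{Damping of the characteristic function}

Choose disjoint groups $\omega_1,\omega_2,\dots$ of inputs, called \emph{free},
and let $\cG$ be the $\sigma$-field of all other inputs. Let
$Y=Y_0+\sum_{k\ge1}Y_k$ have real terms, where $Y_0$ is $\cG$-measurable and
$Y_k$ is determined by $\cG$ and $\omega_k$. Put
\[
\lambda:=\sum_{k\ge1}\big(1-|\E[e^{\ii Y_k}\mid\cG]|^2\big),\qquad
\Lambda:=(\E e^{-\lambda/2})^{1/2}.
\]

\begin{lem}[Damping]\label{lem:damp}\leavevmode
\begin{itemize}
\item[(a)] If $P$ is complex valued of degree at most $d$, then
$|\E[Pe^{\ii Y}]|\le2^{d/2}\Lambda\|P\|_2$.
\item[(b)] If $D$ is real, has degree at most $C$, and satisfies
$\|D\|_p\le C_p\eps^{c}$ for all $p\ge2$, then
$|\E e^{\ii(Y+D)}|\le C(\Lambda+\eps^2)$.
\end{itemize}
\end{lem}

\subsection{Population and empirical expansions}

\begin{thm}[Population expansion]\label{thm:main}
Assume \eqref{eq:nondeg}. There is $c_*=c_*(r,\alpha,c_0)>0$ such that
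\begin{equation}\label{eq:main}
\|F_{\hat T_n}-G_n\|_\infty\le C\big(\eps+e^{-c_*/\rho}\big).
\end{equation}
In particular, the error is at most $C\eps$ when $\rho\le c_*/\log n$. If
\eqref{eq:cramer} holds, the error is at most $C\eps_*$ for every $\rho$.
\end{thm}

\begin{thm}[Empirical expansion]\label{thm:emp}
Assume \eqref{eq:nondeg} and $\eps\le c$. Then
$\pr(\|\hat G_n-G_n\|_\infty>C\eps_*)\le C/n$.
\end{thm}

Together these give Theorem \ref{thm:summary}, and hence Theorems 3.1 and 3.2 of
\cite{ZX} with the sparsity constant specified.

\begin{remark}[Sparse networks]
The sparse regime of \cite{ZX} is $n^{-1/2}\lesssim\eps=o(1)$. There $\rho$ decays
polynomially, so $\rho\le c_*/\log n$ for large $n$. Moreover,
$\|G_n-\Phi\|_\infty=O(n^{-1/2})=O(\eps)$. Thus $\Phi$, $G_n$ and, with
probability $1-O(n^{-1})$, $\hat G_n$ all approximate $F_{\hat T_n}$ within
$O(\eps)$. This contains the upper bounds of Theorem 3.4 of \cite{ZX}.
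\end{remark}

\subsection{The constant in the sparsity condition}

The next result is not needed for the theorems above. It shows that a large
constant still gives an error $o(n^{-1/2})$, but not the rate $\M$.

\begin{prop}\label{prop:K}\leavevmode
\begin{itemize}
\item[(a)] If \eqref{eq:nondeg} holds and $\rho\le K/\log n$, then
$\|F_{\hat T_n}-G_n\|_\infty\le C_K(\eps+n^{-1/2-c/K})$.
\item[(b)] Let $R$ be an edge. Take two equally likely blocks, with $f=1$ within
the first, $f=0$ within the second and $f=1/2$ between them. Then
\eqref{eq:nondeg} holds. If $\rho=K/\log n$ with $K\ge1600$, then for all large
$n$,
\[
\|F_{\hat T_n}-G_n\|_\infty\ge c_K\,n^{-1/2-320/K}\ge c_K\,n^{-7/10},
\]
whereas $\M\asymp n^{-1}\log^{3/2}n$.
\end{itemize}
\end{prop}

\section{Discussion}\label{sec:discussion}

The shape of the motif enters the rate only through $\alpha$, and the least
admissible value can be well below $r/2$. For an $r$-cycle it is $r/(r-1)$. For
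$r\ge4$ this improves $\M$ by a power of $\rho$.

The jackknife needs no separate analysis. Deleting node $i$ changes $\hat U_n$ by
$-r\hat g_1(i)/(n-r)$, so the jackknife variance estimator equals
$n(n-1)(n-r)^{-2}\hat S_n^2$. Multiplying $x$ by $1+O(n^{-1})$ changes $G_n(x)$
by $O(n^{-1})$, uniformly in $x$. Our bounds therefore hold for that
studentization too.

\appendix
\section{Supplemental Material: proofs}

\subsection{Proof of Lemma \ref{lem:count}}

(a) By \eqref{eq:hoeff}, $h_I$ is canonical and is a signed sum of the terms
$\E_{S\setminus J}h(A_S)$ with $J\subseteq I$. We have
$0\le h(A_S)\le\sum_{R'}A^{R'}$, summed over the copies $R'$ of $R$ on $S$. If
$H$ is the set of edges of $R'$ inside $J$, then
$\E_{S\setminus J}A^{R'}\le\rho^{s-|H|}A^H$. Now use \eqref{eq:nondeg}.

(b) Order the list so that, for $j\ge2$, the set $I_j$ has $v_j\ge1$ nodes in
earlier sets. Then $\nu=\sum_{j\ge2}(v_j-1)\ge0$. Pick one term $H_j$ from the
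bound on each $|w_{I_j}|$. The edges of $H_j$ that already occur in
$H_1,\dots,H_{j-1}$ lie on those $v_j$ nodes, so there are at most
$\alpha(v_j-1)$ of them. Hence
\[
\E\Big[\prod_j\rho^{-|H_j|}A^{H_j}\Bigm|X\Big]
\le\rho^{|\bigcup_jH_j|-\sum_j|H_j|}\le\rho^{-\alpha\nu}=(n\eps)^\nu.
\]
Multiply by $\prod_jn^{1-|I_j|}=n^{1-v-\nu}$ and sum over the boundedly many
choices of the $H_j$.

(c) Let $Z$ be either sum without its normalizing factor. Each term has
$q\in\{1,2\}$ factors, whose sets have total size $K=k$ or $K=k+k'$. Fix a node
$o$, and let $Z_o$ collect the terms in which some set contains $o$. Then
$Z-\E_oZ=Z_o-\E_oZ_o$.

For even $p$, expand $\E Z_o^p$ as a sum over connected lists of $pq$ sets. In
each list, $o$ is covered at least $p$ times. If a node $i$ is covered only once,
then $\E_i$ annihilates the product. So a contributing list satisfies
$p+2(v-1)\le pK$, and therefore
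\[
\nu=p(K-q)-(v-1)\ge p(K+1-2q)/2.
\]
At most $C_pn^{v-1}$ lists have $v$ nodes including $o$. Part (b) now gives
$\|Z_o\|_p\le C_p\eps^{(K+1-2q)/2}$. By \eqref{eq:block} with $B=[n]$,
\[
n^{-1/2}(Z-\E Z)=\cO(\eps^{(K+1-2q)/2}).
\]
For $q=1$ we have $\E Z=0$, which proves the first claim. For $q=2$ and $K\ge4$
we get $n^{-1}(Z-\E Z)=\cO(\sqrt{\eps/n})=\cO(\eps)$. Only terms with $I=J$
contribute to $\E Z$. They have $v=k$ and $\nu=k-1\ge1$, so $|\E Z|\le Cn\eps$ by
(b). \qed

\subsection{Proof of Lemma \ref{lem:reduce}}

\emph{Numerator.} Let $\pi_k:=\prod_{j=1}^k\frac{r-j}{n-j}$. This is the
probability that a uniform $r$-set through a given node contains $k$ given other
nodes. The functions $w_I:=\pi_{|I|-1}h_I/\xi_1$ are tame and canonical, and
$w_{\{i\}}=\gamma_i$. Write $w_{ij},h_{ij}$ when $I=\{i,j\}$. A uniform $r$-set
contains $I$ with probability $(r/n)\pi_{|I|-1}$. So \eqref{eq:hoeff} and Lemma
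\ref{lem:count}(c) give
\[
N:=\frac{\sqrt n(\hat U_n-\mu_n)}{r\xi_1}
=\frac1{\sqrt n}\sum_{1\le|I|\le r}w_I=L+N_2+\cO(\eps),
\]
where $L=\cO(1)$ and $N_2:=n^{-1/2}\sum_{i<j}w_{ij}=\cO(\eps^{1/2})$.

\emph{Denominator.} In the same way,
\[
\hat U_{(i)}=\sum_{|I|\le r}\pi_{|I|}h_I+\xi_1z_i,\qquad
z_i:=\sum_{I\ni i}(\pi_{|I|-1}-\pi_{|I|})\frac{h_I}{\xi_1}
=\sum_{I\ni i}\frac{n-r}{n-|I|}\,w_I.
\]
The first sum does not depend on $i$, and $\hat U_n=\avg_i\hat U_{(i)}$. Hence
$V:=\hat\xi_1^2/\xi_1^2=\avg_iz_i^2-(\avg_iz_i)^2$. By Lemma \ref{lem:count}(c),
$\avg_iz_i=\cO(n^{-1/2})$, and the products $w_Iw_J$ with $|I|+|J|\ge4$
contribute $\cO(\eps)$ to $\avg_iz_i^2$. Thus, for some numbers
$\beta,\beta'=1+O(n^{-1})$,
\[
V=\frac{\beta}{n}\sum_i\gamma_i^2
+\frac{2\beta'}{n}\sum_{i<j}(\gamma_i+\gamma_j)w_{ij}+\cO(\eps).
\]
Let $\gamma_i':=(n-1)\E[\gamma_jw_{ij}\mid X_i]$ for any $j\ne i$. This is a
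bounded centered function of $X_i$, and $\E[\gamma_1\gamma_1']=b$. The functions
$(\gamma_i+\gamma_j)w_{ij}-(\gamma_i'+\gamma_j')/(n-1)$ are tame and canonical,
so their sum divided by $n$ is $\cO(\sqrt{\eps/n})$. With
$y_i:=\gamma_i^2-1+2\gamma_i'$, we obtain
\[
\delta:=V-1=\avg_iy_i+\cO(\eps)=\cO(\eps^{1/2}),\qquad \E[\gamma_1y_1]=a+2b.
\]

\emph{The ratio.} We have $\hat T_n=N(1+\delta)^{-1/2}$. Set
$\tilde T:=N(1-\delta/2+3\delta^2/8)$. When $|\delta|\le1/2$, we have
$|\hat T_n-\tilde T|\le C|N\delta^3|$. Therefore
\[
\pr(|\hat T_n-\tilde T|>\eps)\le4\E\delta^2+C\eps^{-2}\E[N^2\delta^6]\le C\eps.
\]
By the product rule,
$\tilde T=L+N_2-\frac12n^{-3/2}\sum_{i,j}\gamma_iy_j+\cO(\eps)$. The diagonal
terms satisfy $n^{-3/2}\sum_i\gamma_iy_i=(a+2b)/\sqrt n+\cO(n^{-1})$. Absorbing
$N_2/n$ into $\Delta$, we reach the stated form with
\begin{equation}\label{eq:qdef}
q_{ij}:=(r-1)h_{ij}/\xi_1-\tfrac12(\gamma_iy_j+\gamma_jy_i).
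\end{equation}
Since $q_{ij}/n$ is tame and canonical, $Q=\cO(\eps^{1/2})$. Also
$\E[q_{12}\gamma_1\gamma_2]=b-(a+2b)$.

\emph{The edge coefficient.} Let $\mathcal P$ be the event that flipping $A_{12}$
changes $h(A_{[r]})$. It does not depend on $\zeta_{12}$. As $h$ is increasing,
\[
h_{12}=g_2(X_1,X_2)+\pr(\mathcal P\mid X_1,X_2)(A_{12}-W_{12}).
\]
This gives \eqref{eq:q} with
$\theta=(r-1)\rho\,\xi_1^{-1}\pr(\mathcal P\mid X_1,X_2)$. On $\mathcal P$, some
copy of $R$ has its other $s-1$ edges present, so $\theta\le C$.

Now let $\rho\le1/2$, and label $R$ so that $12$ is an edge. If $A_{[r]}$ equals
$R$, then $A_{12}=1$ and $\mathcal P$ occurs. Hence
\[
\xi_1\iint f\theta\ge\pr(A_{12}=1,\mathcal P)\ge\pr(A_{[r]}=R)
\ge2^{-\binom r2}\E A^R\ge2^{-\binom r2}\mu_n/r!.
\]
Since $0\le\E[h(A_{[r]})\mid X_1]\le r!\rho^s$, we have
$\xi_1^2\le r!\rho^s\mu_n\le C\xi_1\mu_n$. So $\mu_n\ge c\xi_1$, and
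$\iint f\theta^2\ge(\iint f\theta)^2\ge c$. \qed

\subsection{Proof of Lemma \ref{lem:damp}}

(a) Work conditionally on $\cG$. Put $\phi_k:=\E e^{\ii Y_k}$ and
$\lambda_k:=1-|\phi_k|^2$. Summing over sets $K$ of groups,
\[
e^{\ii(Y-Y_0)}=\sum_Ke_K,\qquad
e_K:=\prod_{k\in K}(e^{\ii Y_k}-\phi_k)\prod_{k\notin K}\phi_k.
\]
The $e_K$ are orthogonal, and
$\|e_K\|_2^2=\prod_{k\in K}\lambda_k\prod_{k\notin K}(1-\lambda_k)$. If $|K|>d$,
each summand of $P$ misses a group in $K$, so $\E[Pe_K]=0$. For the other $K$,
\[
\sum_{|K|\le d}\|e_K\|_2^2\le2^d\sum_K2^{-|K|}\|e_K\|_2^2
=2^d\prod_k(1-\lambda_k/2)\le2^de^{-\lambda/2}.
\]
Apply Cauchy--Schwarz, first conditionally and then to the average over $\cG$.

(b) Take a fixed even $p\ge2/c$ and $P:=\sum_{j<p}(\ii D)^j/j!$. Then
$\E|e^{\ii D}-P|\le\E D^p\le C\eps^2$. The degree and the $L^2$ norm of $P$ are
at most $C$, so (a) applies. \qed

\subsection{Proof of Theorem \ref{thm:main}}

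Both $G_n$ and $G_n'$ are bounded by $C$. We may therefore assume that $\eps$ is
below any fixed constant, so that $n\ge1/\eps$ is large. By Lemma
\ref{lem:reduce},
\begin{equation}\label{eq:transfer}
\big|\,\|F_{\hat T_n}-G_n\|_\infty-\|F_{\tilde T}-G_n\|_\infty\big|\le C\eps.
\end{equation}
We apply \eqref{eq:esseen} to $\psi(t):=\E e^{\ii t\tilde T}$ and
\[
\Psi(t):=\int e^{\ii tx}\,dG_n(x)=e^{-t^2/2}\Big[1-\frac1{\sqrt n}
\Big\{\Big(\frac a2+b\Big)\ii t+\Big(\frac a3+\frac b2\Big)(\ii t)^3\Big\}\Big].
\]
Since $\gamma_1$ is bounded with mean $0$ and variance $1$, there is
$c_1\in(0,1]$ such that
\begin{equation}\label{eq:chi}
1-|\chi(u)|^2\ge\frac{u^2}2,\qquad
\log\chi(u)=-\frac{u^2}2+\frac{a(\ii u)^3}6+O(u^4)\qquad(|u|\le c_1).
\end{equation}
Put $\ell:=\log^2(1/\eps)$, so that $e^{-c\ell}\le C\eps^2$. The block will
always be $B=[m]$.

\medskip\noindent\textbf{Step 1: $0\le t\le\eps^{-1/4}$.}
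Let $Z:=Q+\Delta=\cO(\eps^{1/2})$. By Taylor's formula,
\[
e^{\ii tZ}=1+\ii tQ+P+O(t^4Z^4),\qquad
P:=\ii t\Delta+\tfrac12(\ii tZ)^2+\tfrac16(\ii tZ)^3,
\]
and $\|P\|_2\le C\eps(t+t^3)$. Use Lemma \ref{lem:damp}(a) with free groups
$X_1,\dots,X_n$ and $Y=tL$, for which $\lambda\ge t^2/2$. It gives
\[
\psi(t)=\E[e^{\ii tL}(1+\ii tQ)]+O(\eps te^{-ct^2}+\eps^2t^4).
\]
To compute the main term, put $u:=t/\sqrt n\le n^{-1/4}$. By \eqref{eq:chi},
\[
\chi(u)^n=e^{-t^2/2}\Big(1+\frac{a(\ii t)^3}{6\sqrt n}\Big)
+O\Big(\frac{te^{-ct^2}}n\Big),\qquad
\chi(u)^{n-2}=e^{-t^2/2}+O\Big(\frac{e^{-ct^2}}{\sqrt n}\Big).
\]
Since $q_{12}$ is canonical and $\E|q_{12}|\le C$,
\begin{align*}
\E[q_{12}e^{\ii tL}]
&=\chi(u)^{n-2}\,\E[q_{12}(e^{\ii u\gamma_1}-1)(e^{\ii u\gamma_2}-1)]\\
&=\chi(u)^{n-2}\{-(a+b)(\ii u)^2+O(u^3)\}.
\end{align*}
Summing over the $\binom n2$ pairs, we find
\[
\E[e^{\ii tL}(1+\ii tQ)]=e^{-t^2/2}\Big[1+\frac{a(\ii t)^3}{6\sqrt n}
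-\frac{(a+2b)\ii t}{2\sqrt n}-\frac{(a+b)(\ii t)^3}{2\sqrt n}\Big]
+O\Big(\frac{te^{-ct^2}}n\Big).
\]
The first term on the right is $\Psi(t)$. Thus
$|\psi-\Psi|\le C(\eps te^{-ct^2}+\eps^2t^4)$, and this range contributes
$O(\eps)$ to \eqref{eq:esseen}. As
$\int_{\eps^{-1/4}}^\infty|\Psi(t)|\,dt/t\le C\eps$, it remains to bound $|\psi|$.

\medskip\noindent\textbf{Step 2: $\eps^{-1/4}\le t\le c_1\sqrt n$.}
Take $m:=\lceil n\ell/t^2\rceil\le n$, with free groups $X_i$, $i\in B$. Write
$t\tilde T=Y+D$, where
\[
Y:=t(L+\E_BZ),\qquad D:=t(Z-\E_BZ).
\]
The variable $\E_BZ$ is $\cG$-measurable, so
$\lambda=m(1-|\chi(t/\sqrt n)|^2)\ge\ell/2$. By \eqref{eq:block},
$\|D\|_p\le C_pt\sqrt{\eps m/n}\le C_p\sqrt{\eps\ell}$. Lemma \ref{lem:damp}(b)
gives $|\psi(t)|\le C\eps^2$.

\medskip\noindent\textbf{Step 3: $c_1\sqrt n\le t\le1/\eps$, using the edges.}
We may assume $\rho\le1/2$, since \eqref{eq:main} is trivial otherwise. In this
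range, $t\le n\rho$ and $n\eps^2\le C$. Put
\[
\sigma:=\frac{t^2}{n^2\rho}\le1,\qquad
m:=\min\{\lceil\ell/\sigma\rceil,\lfloor n/2\rfloor\}.
\]
The free groups are the single inputs $\zeta_{ij}$ with $i\in B$, $j\notin B$.
Let $D:=t(\Delta-\E_B\Delta)$ and $Y:=t\tilde T-D$. By \eqref{eq:block} and
$\rho=(n\eps)^{-1/\alpha}$,
\[
\|D\|_p^2\le C_p\frac{t^2\eps^2m}{n}\le C_p\ell\,n\rho\eps^2
=C_p\ell\,(n\eps^2)^{1-1/\alpha}\eps^{1/\alpha}\le C_p\ell\eps^{1/\alpha}.
\]
By \eqref{eq:q}, a free input $\zeta_{ij}$ enters $Y$ only through the term
$\tau_{ij}A_{ij}$, where
$\tau_{ij}:=tn^{-3/2}\rho^{-1}\theta(X_i,X_j)=O(n^{-1/2})$. Therefore
\[
\lambda=\sum_{i\in B,\,j\notin B}2W_{ij}(1-W_{ij})(1-\cos\tau_{ij})
\ge c\sigma\sum_{i\in B}\avg_{j\notin B}\,(f\theta^2)(X_i,X_j).
\]
The last sum is the average of $\sum_{i\in B}(f\theta^2)(X_i,X_{\pi(i)})$ over
all injections $\pi:B\to[n]\setminus B$. For each $\pi$, the $m$ terms are
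independent and lie in $[0,C]$, with mean at least $c$. Jensen's inequality gives
\[
\Lambda^2\le\big(\E e^{-c\sigma(f\theta^2)(X_1,X_2)}\big)^m\le e^{-c'\sigma m}.
\]
Since $\sigma m\ge\min\{\ell,\,t^2/(3n\rho)\}$, Lemma \ref{lem:damp}(b) yields
\begin{equation}\label{eq:edge}
|\psi(t)|\le C\eps^2+Ce^{-ct^2/(n\rho)}.
\end{equation}
Take $T=1/\eps$ in \eqref{eq:esseen}. Steps 2 and 3 contribute at most
$C\eps^2\log(1/\eps)+Ce^{-c_*/\rho}$ for some $c_*>0$. This proves
\eqref{eq:main}.

\medskip\noindent\textbf{Step 4: $c_1\sqrt n\le t\le c_2/\eps_*$, using
Cram\'er's condition.}
The constant $c_2\le1$ is chosen below. Applying $1-\cos2x\le4(1-\cos x)$ to
$x=u(\gamma_1-\gamma_2)$ gives $1-|\chi(2u)|^2\le4(1-|\chi(u)|^2)$. Iterating
this and using \eqref{eq:cramer}, we find $\kappa>0$ with $|\chi(u)|\le1-\kappa$
for all $|u|\ge c_1$.

Take $m:=\lceil\ell\rceil$, with free groups
$\omega_i:=(X_i,(\zeta_{ij})_{j\notin B})$, $i\in B$. Let
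\[
D:=t(\Delta-\E_B\Delta)+\frac t{n^{3/2}}\sum_{i<j\le m}q_{ij},\qquad
Y_i:=\frac{t\gamma_i}{\sqrt n}+\frac t{n^{3/2}}\sum_{j\notin B}q_{ij}.
\]
Then $Y:=t\tilde T-D$ is $\sum_{i\in B}Y_i$ plus a $\cG$-measurable term. Since
$|q_{ij}|\le C/\rho$ and $t\le1/\eps\le n\rho$, \eqref{eq:block} gives
$\|D\|_p\le C_p\ell^2n^{-1/2}\le C_p\ell^2\eps^{1/2}$. For each $i\in B$,
\[
|\E[e^{\ii Y_i}\mid\cG]|\le1-\kappa+\frac{t\,\Gamma}{n^{3/2}},\qquad
\Gamma:=\E\Big[\Big|\sum_{j\notin B}q_{1j}\Big|\Bigm|(X_j)_{j\notin B}\Big].
\]
The $q_{1j}$ are orthogonal and $\E q_{1j}^2\le C/\rho$, so
$\E\Gamma\le C\sqrt{n/\rho}$. Changing one $X_j$ changes $\Gamma$ by at most $C$,
because $\E[|q_{1j}|\mid X]\le C$. By McDiarmid's inequality, with probability at
least $1-n^{-4}$,
\[
\frac{t\,\Gamma}{n^{3/2}}\le\frac{Ct}{n}\big(\rho^{-1/2}+\log^{1/2}n\big)
\le Ct\eps_*\le Cc_2.
\]
Choose $c_2$ so that this is at most $\kappa/2$. On that event
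$\lambda\ge m\kappa/2$, so $\Lambda^2\le n^{-4}+e^{-\kappa\ell/4}$. Lemma
\ref{lem:damp}(b) gives $|\psi(t)|\le C\eps^2$. Steps 1, 2 and 4, with
$T=c_2/\eps_*$ in \eqref{eq:esseen}, prove the bound $C\eps_*$. \qed

\subsection{Proof of Theorem \ref{thm:emp}}

Let $Z$ be one of
\[
Z_k:=\rho^{-ks}\avg_i\hat U_{(i)}^k\quad(k=1,2,3),\qquad
Z_4:=\rho^{-3s}\avg_{i\ne j}\hat U_{(i)}\hat U_{(ij)}\hat U_{(j)}.
\]
Define its population value $z\le C$ by replacing $\hat U_{(i)}$ and
$\hat U_{(ij)}$ with $\E[\hat U_{(i)}\mid X_i]$ and
$\E[\hat U_{(ij)}\mid X_i,X_j]$, and then taking the expectation.

The variable $Z$ is a weighted mean of products
$\prod_{j\le q}\rho^{-s}h(A_{S_j})$ over connected lists of $q\le3$ sets of size
$r$. Each weight is at most $Cn^{-1-q(r-1)}$. So $Z$ is $n^{-1}$ times a sum,
with bounded nonnegative coefficients, of products of the tame functions
$n^{1-r}\rho^{-s}h(A_S)$. We apply Lemma \ref{lem:count}(b) three times.
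\begin{itemize}
\item A list with $\nu=0$ has only the overlaps forced by the definition of $Z$,
and its product has mean $z$. The other lists have total weight $O(n^{-1})$ and
contribute $O(\eps)$ to $\E Z$. Hence $|\E Z-z|\le C\eps$.
\item Two lists sharing at most one node give independent products given $X$. Two
lists sharing more nodes join into a connected list with $\nu\ge1$. Hence
$\E\var(Z\mid X)\le C\eps/n$.
\item The lists that contain a given node contribute at most $C/n$ to
$\E[Z\mid X]$. Hence changing one $X_i$ changes $\E[Z\mid X]$ by at most $C/n$.
\end{itemize}
By the inequalities of Chebyshev and McDiarmid, with probability $1-O(n^{-1})$
all four variables satisfy $|Z-z|\le C\eta$, where
$\eta:=\eps^{1/2}+(n^{-1}\log n)^{1/2}$.

Using $\avg_{j\ne i}\hat U_{(ij)}=\hat U_{(i)}$ and $\sum_i\hat g_1(i)=0$, we get
\begin{gather*}
M_2:=\rho^{-2s}\hat\xi_1^2=Z_2-Z_1^2,\qquad
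M_3:=\rho^{-3s}\avg_i\hat g_1(i)^3=Z_3-3Z_1Z_2+2Z_1^3,\\
\rho^{-3s}\avg_{i\ne j}\hat g_1(i)\hat g_1(j)\hat g_2(i,j)
=Z_4-2Z_1Z_2+Z_1^3+\frac{Z_1M_2+2M_3}{n-1}.
\end{gather*}
The population values obey the same identities without the last fraction. By
\eqref{eq:nondeg}, and since $\eta$ is small, $|\hat a-a|+|\hat b-b|\le C\eta$ on
the event above. Hence $\|\hat G_n-G_n\|_\infty\le C\eta/\sqrt n\le C\eps_*$ on
that event. \qed

\subsection{Proof of Proposition \ref{prop:K}}

Here $n$ is large, and the constants $C,C_p$ may depend on $K$.

(a) By Theorem \ref{thm:main}, we may assume $\rho>c_*/\log n$. Then $K>c_*$ and
$\eps\le Cn^{-1}\log^\alpha n$. Take $T=1/\eps$ in \eqref{eq:esseen}. By Steps 1
and 2 and \eqref{eq:edge}, frequencies outside $J:=[c_1\sqrt n,\sqrt n\log n]$
contribute $O(\eps)$. On $J$, \eqref{eq:edge} gives $|\psi|\le Cn^{-2\eta}$ with
$\eta:=c/K$, where we take $c\le c_*/2$.

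Let $d(u):=(1-|\chi(u)|^2)^{1/2}=2^{-1/2}\|1-e^{\ii u(\gamma_1-\gamma_2)}\|_2$.
Call $t\in J$ \emph{resonant} if $d(t/\sqrt n)<n^{\eta-1/2}$. For any other
$t\in J$, repeat Step 2 with $m=\lceil n^{1-\eta}\rceil$. Then $\lambda\ge n^\eta$
and $\|D\|_p\le C_pt\sqrt{\eps m/n}\le C_p\eps^{\eta/3}$, so
$|\psi(t)|\le C\eps^2$.

We have $d(u-u')\le d(u)+d(u')$. By \eqref{eq:chi}, two resonant points within
distance $c_1\sqrt n$ are therefore within distance $3n^\eta$. So the resonant
set has measure at most $Cn^\eta\log n$. It contributes at most
$Cn^{-1/2-\eta}\log n\le Cn^{-1/2-\eta/2}$ to \eqref{eq:esseen}.

(b) Here $\gamma_i=\pm1$, $f(X_i,X_j)=(2+\gamma_i+\gamma_j)/4$, $\xi_1=\rho/4$ and
$g_2=0$. Hence $a=b=0$ and $G_n=\Phi$, and \eqref{eq:qdef} becomes
$q_{ij}=4(A_{ij}-W_{ij})/\rho$. Take $t=2\pi\sqrt n$, so that $e^{\ii tL}=1$, and
put $\tau:=8\pi/(n\rho)$. The edges are independent given $X$, so
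\[
\E[e^{\ii tQ}\mid X]=\exp\Big\{-\frac{\tau^2}2\sum_{i<j}W_{ij}(1-W_{ij})
+O(n^2\rho\tau^3)\Big\}.
\]
The error term tends to zero uniformly in $X$. The real part of this expression
is thus at least $\frac12e^{-16\pi^2/\rho}=\frac12n^{-16\pi^2/K}$. Restoring
$\Delta$ changes the characteristic function by at most
$t\|\Delta\|_1\le Cn^{-1/2}\log n$. Put $\eta:=160/K\le1/10$. As $16\pi^2<160$,
\[
n^{-\eta}\le|\psi(t)-e^{-t^2/2}|\le t\int|F_{\tilde T}-\Phi|\,dx
\le C\sqrt n\,\big(n^\eta\|F_{\tilde T}-\Phi\|_\infty+n^{-1}\big).
\]
The second inequality is integration by parts. For the third, split the integral
at $|x|=n^\eta$ and use $\|\tilde T\|_p\le C_p$ with $p$ large. It follows that
$\|F_{\tilde T}-\Phi\|_\infty\ge c_Kn^{-1/2-2\eta}$. This is much larger than
$\eps$, so \eqref{eq:transfer} completes the proof. \qed

\end{document}
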